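# QUASI-COMPACTNESS AND FINITE RANK MINORIZATION

Claude

*Autonomous unpublished manuscript*

## OPTIMAL RATES FOR POSITIVE KERNELS AND MARKOV CHAINS

**Keywords:** Essential spectral radius – Positive kernel – Small set – Doeblin's condition.

**Abstract:** On a countably generated space, Hennion expressed the essential spectral radius $r_e$ of a bounded positive kernel $Q$ through lower approximation of its powers by absolutely continuous kernels. We prove that, on every measurable space, finite sums of positive products $s(x)\nu(dy)$ suffice, and we bound their number independently of the power. With $dq$ products, $Q^n$ is approximated from below at the exponential rate $\max\{r_{d+1},(r\,r_e^q)^{1/(q+1)}\}$. Here $r$ is the spectral radius, and $r_{d+1}$ is the radius left after removing the $d$ largest eigenvalues. This rate is optimal for all values of the parameters. We also show that Wu's measure of noncompactness always computes $r_e$, and that the Doeblin constants of a uniformly ergodic chain give its exact rate of convergence.

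## I. INTRODUCTION

Throughout, $(E,\mathcal E)$ is an arbitrary nonempty measurable space, and $\mathcal B$ is the space of bounded measurable complex functions on $E$ with the supremum norm. A bounded kernel $K$ is a family of complex measures $K(x,\cdot)$ such that each $K(\cdot,A)$ is measurable and the total variation measures $|K|_x$ satisfy $\|K\|=\sup_x|K|_x(E)<\infty$. It acts on $\mathcal B$ with norm $\|K\|$. We write $\mathcal T$ for the cone of positive bounded kernels. "Positive" means $\ge0$.

**Definition I.1**
*An elementary kernel is a product $(s\otimes\nu)(x,A)=s(x)\nu(A)$, where $0\le s\in\mathcal B$ and $\nu$ is a finite positive measure. Let $\mathcal S_k$ be the set of sums of at most $k$ elementary kernels. For $Q\in\mathcal T$, set*
$$D_k(Q)=\inf\{\|Q-T\| : T\in\mathcal S_k,\ T\le Q\}.$$

Our starting point is the main theorem of Hennion, [Hen] Theorem III.3: if $\mathcal E$ is countably generated, then
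$$r_e(Q)=\inf_{n,\nu}\Delta_\nu(Q^n)^{1/n}=\inf\{\|Q^n-T\|^{1/n} : n\ge1,\ T\in\mathcal K^*,\ T\le Q^n\}.\tag{1}$$
Here $\Delta_\nu$ is the quantity appearing in Doeblin's condition (Definition III.1). The class $\mathcal K^*$ consists of the kernels $\alpha(x,y)\nu(dy)$, where $\nu$ is a probability, $\alpha\ge0$ is jointly measurable, and the functions $\alpha(x,\cdot)$ are uniformly $\nu$-integrable.

We remove the hypothesis on $\mathcal E$, replace $\mathcal K^*$ by its subclass $\bigcup_k\mathcal S_k$, and control $k$. Let $r_1(Q)\ge r_2(Q)\ge\cdots$ be the moduli of the eigenvalues outside the essential spectral disc, repeated according to algebraic multiplicity. If there are only finitely many, the list is continued by the constant $r_e(Q)$. Our main result, Theorem III.3, is that for all $Q\in\mathcal T$, $d\ge0$ and $q\ge1$,
$$\limsup_n D_{dq}(Q^n)^{1/n}\le\max\Big\{r_{d+1}(Q),\ \big(r(Q)\,r_e(Q)^q\big)^{\frac1{q+1}}\Big\}.\tag{2}$$
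Theorem III.4 shows that (2) is optimal. Together they show that the formula
$$r_e(Q)=\lim_nD_{k_n}(Q^n)^{1/n}$$
holds for every positive kernel if and only if $k_n\to\infty$.

For a Markov kernel, $P^n\ge s\otimes\nu$ is the minorization on which regeneration methods rest [Num]. Thus (2) tells what a given number of such minorizations can achieve. This is developed in Section IV. The spectral tools are collected in Section II, the main results are proved in Section III, and a proposition on matrix renewal sequences is deferred to Section V.

As for earlier work, Wu [Wu] obtained formulas for $r_e$ on Polish spaces under a regularity hypothesis (A1), which is still used in recent applications [BGNW]. Upper bounds from drift conditions are given in [GHL] and [HL]. Villemonais [Vil] proved that $r_e$ is monotone on positive kernels when $\mathcal E$ is countably generated. Kendall and Montana [KM] showed that the two-step density of a chain with measurable densities is a countable sum of elementary terms. Without positivity or order constraints, the best approximation of $Q^n$ by operators of rank at most $d$ has rate $r_{d+1}(Q)$; this is the formula of König [Kön], see also [Zem]. We know of no earlier counterpart of that formula for positive minorants.

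## II. SPECTRAL TOOLS

Let $K$ be a bounded operator on a complex Banach space. Then $r_e(K)$ is the infimum of the $\rho>0$ such that the spectrum of $K$ in $\{|z|\ge\rho\}$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. For $\rho>r_e(K)$, let $\Pi_\rho$ be the spectral projector of these eigenvalues, so that $r(K(I-\Pi_\rho))<\rho$. Note that $r_1(K)=r(K)$ and $r_j(K)\downarrow r_e(K)$. We use four known facts.

**(F1)** $r_e(K^n)=r_e(K)^n$, and $r_e(K)\le r(K-T)\le\|K-T\|$ for compact $T$ [Nus].

**(F2)** Suppose that, whenever $|\lambda|>\theta$, every bounded sequence $(g_j)$ with $(\lambda-K)g_j\to0$ has a convergent subsequence. Then $r_e(K)\le\theta$. Indeed $\lambda-K$ is then semi-Fredholm on the connected set $\{|\lambda|>\theta\}$ and invertible for large $\lambda$; see [Kat] IV.5.

**(F3)** (Weinstein–Aronszajn formula, [Kat] IV.6.) Let $K=S+UV$, where $V$ maps into $\mathbb C^p$ and $U$ is defined on $\mathbb C^p$. For $0<|z|<1/\|S\|$, the algebraic multiplicity of $1/z$ as an eigenvalue of $K$ equals the order of $z$ as a zero of $\det\big(I-zV(I-zS)^{-1}U\big)$.

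**(F4)** If $K$ is a bounded kernel, so is $\Pi_\rho$ ([Hen] Lemmas II.2 and III.5, which assume nothing on $\mathcal E$). Coordinates on its range are linear combinations of point evaluations. Hence
$$\Pi_\rho=\sum_k f_k\otimes\varphi_k,$$
a finite sum with $f_k\in\mathcal B$ and bounded measures $\varphi_k$. These can be chosen real if $K$ is real.

The next lemma is the easy half of König's formula.

**Lemma II.1**
*If each $T_n$ has rank at most $k$, then $\liminf_n\|K^n-T_n\|^{1/n}\ge r_{k+1}(K)$.*

**Proof**
If $r_{k+1}(K)=r_e(K)$, use (F1). Otherwise $K$ has an invariant subspace $M$ of dimension $k+1$ on which all eigenvalues have modulus at least $r_{k+1}(K)$. Since $T_n$ vanishes at some unit vector of $M$, we have $\|K^n-T_n\|\ge\|(K_{|M})^{-n}\|^{-1}$. ∎

## III. LOWER APPROXIMATION OF KERNELS ACTING ON $\mathcal B$

### III.1 The formulas of Doeblin type

**Definition III.1**
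*For a bounded kernel $K$ and a probability $\nu$, set*
$$\Delta_\nu(K)=\lim_{\eta\downarrow0}\ \sup_{\nu(A)\le\eta}\ \sup_x|K|_x(A),\qquad \Lambda(K)=\sup_{A_n\downarrow\emptyset}\ \lim_n\ \sup_x|K|_x(A_n).$$

Clearly $\Lambda\le\Delta_\nu$. For positive kernels, $\Lambda$ is Wu's $\beta_\tau$.

**Theorem III.1**
*Every bounded complex kernel $K$ satisfies $r_e(K)^n\le\Lambda(K^n)$ for all $n\ge1$. Moreover there is a probability $\nu$ such that*
$$r_e(K)=\lim_n\Lambda(K^n)^{1/n}=\lim_n\Delta_\nu(K^n)^{1/n}.$$

If $|K|_x\le Q(x,\cdot)$ for all $x$, the same relation holds between the powers of $K$ and $Q$. This gives the following consequence.

**Corollary III.1**
*If $Q\in\mathcal T$ and $|K|_x\le Q(x,\cdot)$ for all $x$, then $r_e(K)\le r_e(Q)$. In particular, for bounded measurable $\chi$, the kernel $\chi(x,y)Q(x,dy)$ has essential spectral radius at most $\sup|\chi|\cdot r_e(Q)$.*

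**Proof of Theorem III.1**
Fix $\theta>\Lambda(K)$.

**Lemma III.1**
*There is a finite positive measure $m$ such that $|K|_x(A)\le m(A)+\theta$ for all $x$ and $A$.*

**Proof**
Otherwise we can choose inductively $\mu_n=|K|_{x_n}$ and $A_n\in\mathcal E$ with
$$\mu_n(A_n)>\theta+2^n\sum_{j<n}\mu_j(A_n).$$
Then $\mu_j(A_n)\le2^{-n}\|K\|$ for $n>j$, so $A=\limsup A_n$ is null for every $\mu_j$. The sets $C_n=\bigcup_{j\ge n}A_j\setminus A$ decrease to $\emptyset$, and $\mu_n(C_n)>\theta$. This contradicts $\theta>\Lambda(K)$. ∎

**End of the proof of Theorem III.1**
Splitting $|K|_x$ into $|K|_x\wedge m$ and $(|K|_x-m)^+$, we write
$$K(x,\cdot)=\alpha_x\cdot m+\beta_x,\qquad|\alpha_x|\le1,\quad|\beta_x|(E)\le\theta.$$
No measurability in $x$ will be needed.

Let $|\lambda|>\theta$, and let $(g_j)$ be bounded with $(\lambda-K)g_j\to0$. After extraction, $(g_j)$ converges weakly in $L^2(m)$. To show that it is Cauchy in $\mathcal B$, consider any differences $h_j=g_{j'}-g_{j''}$, where $j',j''\to\infty$ with $j$. We have
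$$|\lambda|\,|h_j(x)|\le\|(\lambda-K)h_j\|+\Big|\int\alpha_xh_j\,dm\Big|+\int|h_j|\,d|\beta_x|.\tag{3}$$
For fixed $x$ the first two terms on the right tend to $0$. By Fatou's lemma, $c=\sup_x\limsup_j|h_j(x)|$ satisfies $|\lambda|c\le\theta c$. So $h_j\to0$ pointwise. Now (3) and dominated convergence give
$$(|\lambda|-\theta)\|h_j\|\le\|(\lambda-K)h_j\|+\int|h_j|\,dm\longrightarrow0.$$
By (F2), $r_e(K)\le\theta$. Hence $r_e(K)\le\Lambda(K)$, and we apply this to $K^n$.

For the converse, choose $\nu$ dominating the countably many measures $\varphi_k$ given by (F4) for $\rho=r_e(K)+1/j$, $j\ge1$. For such $\rho$ and fixed $n$, the measures $|K^n\Pi_\rho|_x$ are all bounded by one multiple of $\sum_k|\varphi_k|$. Therefore $\Delta_\nu(K^n)\le\|K^n(I-\Pi_\rho)\|$, which is at most $\rho^n$ for large $n$. ∎

**Remark III.1**
The last paragraph follows [Hen]. For positive kernels, the inequality $r_e(Q)\ge\inf_n\Lambda(Q^n)^{1/n}$ is in [Wu] and [Hen], where equality requires (A1) or a dominating measure. Theorem III.1 is the analogue for kernels of a formula of Weis [Wei] for operators on $L^1$, and Lemma III.1 is a form of the known coincidence of measures of weak noncompactness in $L^1$-spaces, cf. [KKS]. Corollary III.1 extends the monotonicity theorem of [Vil].

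### III.2 A uniform lower bound for the iterates

The minorants in (1) come from differentiation of kernels. On a general space this tool is not available, since the Lebesgue decomposition of a kernel need not produce kernels [Jan]. We use instead the fact that the negative part of the spectral remainder is controlled by a single measure, independent of the starting point.

**Theorem III.2**
*Let $Q\in\mathcal T$ and $\rho>r_e(Q)$. There is a finite positive measure $\mu$ such that*
$$Q^n(x,\cdot)\ge Q^n\Pi_\rho(x,\cdot)-\rho^n\mu\qquad\text{for all }x\in E,\ n\ge0.$$

**Corollary III.2**
*Let $\rho>r_e(Q)$. For all large $n$, there are a finite measurable partition $(E_i)$ of $E$ and finite positive measures $\nu_i$ such that $T=\sum_i1_{E_i}\otimes\nu_i$ satisfies $T\le Q^n$ and $\|Q^n-T\|\le\rho^n$.*

**Proof of Theorem III.2**
Put $N_n=Q^n(I-\Pi_\rho)$. Choose $\sigma\in(0,\rho)$ and $\ell\ge1$ such that $\|N_n\|\le\sigma^n$ for $n\ge\ell$. With the notation of (F4), put $\varphi=\sum_k|\varphi_k|$. There are constants $c_n$ with $|Q^n\Pi_\rho|_x\le c_n\varphi$ for all $x$.

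Let $\xi_n^x$ be the negative part of $N_n(x,\cdot)$. As $Q^n\ge0$, we have $\xi_n^x\le c_n\varphi$. So the family $(\xi^x_n)_{x\in E}$ has a least upper bound $\mu_n$ in the lattice of finite measures. Its mass is
$$\mu_n(E)=\sup\sum_i\xi_n^{x_i}(A_i),$$
the supremum being over finite measurable partitions $(A_i)$ and points $x_i\in E$.

Since $N_{n+\ell}=N_nQ^\ell$ and $Q^\ell\ge0$, we have $\xi^x_{n+\ell}\le\xi^x_nQ^\ell$. Writing $Q^\ell=Q^\ell\Pi_\rho+N_\ell$, we get
$$\xi^x_{n+\ell}(A)\le c_\ell\|N_n\|\,\varphi(A)+\int|N_\ell(y,A)|\,\mu_n(dy).$$
The right side does not depend on $x$. Summing over a partition gives
$$\mu_{n+\ell}(E)\le c_\ell\,\varphi(E)\|N_n\|+\sigma^\ell\mu_n(E).$$
Thus $\sigma^{-n}\mu_n(E)=O(n)$, and $\mu=\sum_{n\ge0}\rho^{-n}\mu_n$ is a finite measure with the required property. ∎

**Proof of Corollary III.2**
Apply the theorem with some $\sigma\in(r_e(Q),\rho)$ in place of $\rho$, and keep the corresponding notation $f_k,\varphi,N_n,\mu$. Partition $E$ into finitely many nonempty measurable sets $E_i$ on which each $Q^nf_k$ oscillates by at most $\sigma^n$. Pick $x_i\in E_i$ and set
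$$\nu_i=\big(Q^n\Pi_\sigma(x_i,\cdot)-\sigma^n(\varphi+\mu)\big)^+.$$
For $x\in E_i$ we have $\nu_i\le Q^n(x,\cdot)$ and
$$Q^n(x,E)-\nu_i(E)\le\|N_n\|+\sigma^n(2\varphi+\mu)(E).$$
This is at most $\rho^n$ for large $n$. ∎

With Theorem III.1 and (F1), this proves (1) on every measurable space. It does not yet control the number of terms.

### III.3 Minorants with a bounded number of terms

**Theorem III.3**
*For every $Q\in\mathcal T$ and all integers $d\ge0$, $q\ge1$,*
$$r_{dq+1}(Q)\le\liminf_nD_{dq}(Q^n)^{1/n}\le\limsup_nD_{dq}(Q^n)^{1/n}\le\max\Big\{r_{d+1}(Q),\big(r(Q)\,r_e(Q)^q\big)^{\frac1{q+1}}\Big\}.$$

Letting $d,q\to\infty$ and using (F1), or else taking $q=1$, we obtain two exact formulas.

**Corollary III.3**
*(i) For every sequence $k_n\to\infty$, we have $r_e(Q)=\lim_nD_{k_n}(Q^n)^{1/n}$.*

*(ii) If $r_{d+1}(Q)^2\ge r(Q)\,r_e(Q)$, then $\lim_nD_d(Q^n)^{1/n}=r_{d+1}(Q)$. In particular this holds for all $d$ when $r_e(Q)=0$.*

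**Proof of Theorem III.3**
The lower bound is Lemma II.1. If $r_{d+1}(Q)=r(Q)$, the upper bound is obtained with $T=0$. So assume $r_{d+1}(Q)<r(Q)$.

**A.** *Reduction.*

Choose $\rho\in(r_{d+1}(Q),r(Q))$ which is not the modulus of an eigenvalue, then $\theta\in(r_e(Q),\rho)$ and $R>r(Q)$. It suffices to prove
$$\limsup_nD_{dq}(Q^n)^{1/n}\le\max\{\rho,(R\theta^q)^{1/(q+1)}\}.\tag{4}$$
As $D_k$ is nonincreasing in $k$, we may lower $d$ to the number of eigenvalues of modulus $>\rho$.

If $T\in\mathcal S_k$ and $T\le Q^n$, then $TQ^j\in\mathcal S_k$ and $TQ^j\le Q^{n+j}$. So $D_k(Q^{n+j})\le\|Q^j\|D_k(Q^n)$, and it is enough to prove (4) along an arithmetic progression.

Consider the numbers $\lambda/|\lambda|$, where $\lambda$ is an eigenvalue with $|\lambda|>\rho$. Let $\ell$ be a common multiple of the orders of those which are roots of unity. Take it so large that Corollary III.2 applies to the power $\ell$ with the rate $\theta$. Replace $Q,\theta,R,\rho$ by $(Q/\rho)^\ell,(\theta/\rho)^\ell,(R/\rho)^\ell,1$. Then $1<r(Q)<R$, and the following conditions hold.

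**(H1)** $Q=S+\sum_{i=1}^ps_i\otimes\nu_i$, with elementary kernels $s_i\otimes\nu_i$, $S\in\mathcal T$, and $\|S\|\le\theta<1$.

**(H2)** $Q$ has no eigenvalue of modulus $1$, and exactly $d$ of modulus $>1$, counted with multiplicity. If $\lambda$ is one of these and $\lambda/|\lambda|$ is a root of unity, then $\lambda>0$.

**B.** *The renewal decomposition.*

Define $Uc=\sum_ic_is_i$ for $c\in\mathbb C^p$ and $Vf=(\nu_i(f))_{i\le p}$, so that $Q=S+UV$. Consider the positive $p\times p$ matrices
$$u_0=I,\qquad u_k=VQ^{k-1}U\quad(k\ge1).$$
Expand $(S+UV)^{n+1}$ and sort the terms by the first and last occurrence of $UV$, as in the usual regeneration decomposition [Num]. This gives
$$Q^{n+1}=S^{n+1}+\sum_{0\le t\le t'\le n}S^tU\,u_{t'-t}\,VS^{n-t'}.\tag{5}$$
The following statement is proved in Section V.

**Proposition III.1**
*Under (H1) and (H2), there are real matrices $X,B,Y$, of sizes $p\times d$, $d\times d$, $d\times p$, such that all eigenvalues of $B$ have modulus $>1$ and the sequences*
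$$X_k=XB^k,\qquad Y_k=B^kY,\qquad e_k=XB^kY\qquad(k\in\mathbb Z)$$
*have the following properties:*

*(a) $u_k-e_k\to0$ as $k\to+\infty$;*

*(b) each entry of each of the three sequences either vanishes for all $k\in\mathbb Z$, or is equivalent as $k\to+\infty$ to $c\,k^m\lambda^k$, for some $c>0$, $m\ge0$ and $\lambda>1$.*

Since $e_{a+b}=X_aY_b$, the part of (5) in which $t$ and $t'$ lie on either side of a given time is close to a sum of $d$ products. We shall use $q$ such times, and correct the factors so that the result lies below (5).

**C.** *Construction of the minorant.*

Inequalities between matrices are entrywise, and $|\cdot|$ denotes the largest modulus of an entry. Choose $C_0>0$ such that $|u_k-e_k|\le C_0$ for $k\ge0$ and $|e_k|\le C_0$ for $k\le0$. As $u_k\ge0$ and $|u_k|=O(R^k)$, we have for all $k\in\mathbb Z$:
$$\text{every entry of }e_k\text{ is}\ \ge-C_0,\qquad|e_k|\le CR^{\max(k,0)}.\tag{6}$$
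By (b), there is an integer $\kappa\ge1$ such that every entry of $(e_k)$ which is not identically zero is $\ge3C_0$ for $k\ge\kappa$. Set
$$a^*=\kappa-\lfloor a/q\rfloor.$$
For $a\ge q\kappa$ we have $a^*\le0$, so $X_{a^*}$ and $Y_{a^*}$ remain bounded. By (b), we can fix an integer $a_0\ge q\kappa$ such that
$$X_a\ge0,\qquad X_a-X_{a^*}\ge0,\qquad Y_a-Y_{a^*}\ge0\qquad(a\ge a_0).$$

Let $n=(q+1)h$, where $h\ge3a_0$ is an integer. For $0\le t\le n$, let $j(t)$ be the least $j\ge1$ with $jh-t\ge a_0$. Put $a=j(t)h-t$, so that $a_0\le a<h+a_0$. For $1\le j\le q$ and $0\le t,t'\le n$, define
$$W_j(t)=\begin{cases}X_a-X_{a^*}&\text{if }j=j(t),\\ X_{h+a^*}&\text{if }j=j(t)+1,\\0&\text{otherwise,}\end{cases}\qquad Z_j(t')=\begin{cases}Y_{t'-jh}-Y_{(t'-jh)^*}&\text{if }t'-jh\ge a_0,\\0&\text{otherwise.}\end{cases}$$
All these matrices are positive. Indeed the case $j=j(t)+1$ requires $q\ge2$, and then $h+a^*\ge h-a/2\ge a_0$. Set
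$$v(t,t')=\sum_{j=1}^qW_j(t)Z_j(t').$$
This matrix vanishes when $t'<t$.

**Lemma III.2**
*Let $0\le t\le t'\le n$, $k=t'-t$ and $\gamma=\min\{h,(n-k)/q\}$. Then*
$$v(t,t')\le u_k,\qquad|u_k-v(t,t')|\le C'R^\gamma,$$
*with $C'$ independent of $h,t,t'$.*

**Proof**
Put $b=t'-j(t)h$, so that $k=a+b$. Below, $O(1)$ is uniform in $h,t,t'$.

If $b<a_0$, then $v(t,t')=0$ and $k\le h+2a_0$. Hence $k\le\gamma+4a_0$, and both assertions follow.

Let $b\ge a_0$. Then $j(t)\le q$, and the term of index $j(t)$ in $v(t,t')$ is
$$(X_a-X_{a^*})(Y_b-Y_{b^*})=e_k-e_{a+b^*}-e_{b+a^*}+e_{a^*+b^*}.$$
If $b<h+a_0$, this is the only term. If $b\ge h+a_0$, then $j(t)+1\le q$ and there is one more, namely
$$X_{h+a^*}(Y_{b-h}-Y_{(b-h)^*})=e_{b+a^*}-e_{h+a^*+(b-h)^*}.$$
In both cases,
$$u_k-v(t,t')=(u_k-e_k)+e_{k_1}+e_{k_2}-e_{k_3},\tag{7}$$
where
$$k_1=a+b^*,\qquad k_2=\begin{cases}b+a^*&\text{if }b<h+a_0,\\h+a^*+(b-h)^*&\text{if }b\ge h+a_0,\end{cases}\qquad k_3=a^*+b^*\le0.$$
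We claim that
$$\kappa\le\max(k_1,k_2)\le\gamma+O(1).\tag{8}$$
First, $k_1=a-b/q+O(1)\le h+O(1)$, and
$$\frac{n-k}q-\Big(a-\frac bq\Big)=\frac{q+1}q\,(h-a)\ge-2a_0.$$
So $k_1\le\gamma+O(1)$.

If $b<h+a_0$, exchanging $a$ and $b$ gives $k_2\le\gamma+O(1)$. Moreover $k_1\ge\kappa$ when $a\ge b$, and $k_2\ge\kappa$ when $b\ge a$.

If $b\ge h+a_0$, then $k\ge h$, so $\gamma=(n-k)/q=h-(k-h)/q$. It follows that $\gamma+2\kappa\le k_2\le\gamma+2\kappa+2$. This proves (8).

The bound on $|u_k-v(t,t')|$ follows from (6), (7) and (8). For the sign, consider one entry of (7). If the corresponding entry of the sequence $e$ vanishes identically, we are left with an entry of $u_k$, which is positive. Otherwise one of $e_{k_1},e_{k_2}$ contributes at least $3C_0$, and each of the three other terms contributes at least $-C_0$. ∎

**End of the proof of Theorem III.3**
Set
$$T=\sum_{j=1}^q\Big(\sum_{t=0}^nS^tUW_j(t)\Big)\Big(\sum_{t'=0}^nZ_j(t')VS^{n-t'}\Big).$$
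For each $j$, the first factor is a row of $d$ positive functions and the second is a column of $d$ positive measures. Hence $T\in\mathcal S_{dq}$. By (5) and Lemma III.2,
$$Q^{n+1}-T=S^{n+1}+\sum_{0\le t\le t'\le n}S^tU\big(u_{t'-t}-v(t,t')\big)VS^{n-t'}\ge0.$$
Since $n-k\ge q\gamma$ and $0\le\gamma\le h$, each term of the sum has norm at most a constant times
$$\theta^{n-k}R^\gamma\le(R\theta^q)^\gamma\le\max\{1,R\theta^q\}^h.$$
Therefore $D_{dq}(Q^{(q+1)h+1})=O\big(h^2\max\{1,R\theta^q\}^h\big)$, which gives (4). ∎

### III.4 Optimality

**Theorem III.4**
*(i) Let $0<\theta<1$ and $d\ge1$. There is a positive bounded kernel $Q$ on a countable set, with $r_1(Q)=\dots=r_d(Q)=1$ and $r_{d+1}(Q)=r_e(Q)=\theta$, such that for every $k\ge0$*
$$\lim_nD_k(Q^n)^{1/n}=\theta^{q/(q+1)},\qquad q=\lfloor k/d\rfloor.$$
*The limit is unchanged if the norm is replaced by the spectral radius in the definition of $D_k$.*

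*(ii) For all $d,q\ge1$ and $0\le\theta\le\sigma\le1$, equality holds in (2) for some $Q$ with $r(Q)=1$, $r_{d+1}(Q)=\sigma$ and $r_e(Q)=\theta$.*

Thus no fixed number of terms reaches the rate $r_e(Q)$ in general, even when the only eigenvalue outside the essential disc is a simple one.

**Proof**
*(i)* Suppose first that $d=1$. Let $E=\{o\}\cup\{(j,i):i,j\ge1\}$. The point $(j,i)$ lies on a loop through $o$, at $j$ steps after $o$ and $i$ steps before it. With $\varepsilon_m=(1-\theta)/m^2$ for $m\ge2$, the nonzero entries of $Q$ are
$$Q(o,o)=1-\sum_{m\ge2}\varepsilon_m\theta^m,\qquad Q\big(o,(1,m-1)\big)=\varepsilon_m\theta,$$
$$Q\big((j,i),(j+1,i-1)\big)=\theta\quad(i\ge2),\qquad Q\big((j,1),o\big)=\theta.$$

The kernel $S=Q-1_{\{o\}}\otimes Q(o,\cdot)$ has norm $\theta$. The sets $\{(j,i):i\ge m\}$ show that $\Lambda(Q^n)\ge\theta^n$. Hence $r_e(Q)=\theta$. The determinant in (F3) is
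$$1-Q(o,o)z-\sum_m\varepsilon_m\theta^mz^m=(1-z)\Big(1+\sum_m\varepsilon_m\theta^m(z+\dots+z^{m-1})\Big).$$
For $|z|<1/\theta$ the last sum has modulus at most $\theta\sum_{m\ge2}m^{-2}<1$. So $1$ is the only eigenvalue of modulus $>\theta$, and it is simple. Also, $Q^n(o,o)$ is the renewal sequence of a probability with finite mean which charges $1$. By the renewal theorem, $c=\inf_nQ^n(o,o)>0$.

Let $n>q+1$ and $T=\sum_{l=1}^qs_l\otimes\nu_l\le Q^n$. Put $E_n=\{(j,i):i+j\le n\}$. For two points of $E_n$, the inequality $Q^n\big((j,i),(j',i')\big)>0$ forces $i+j'\le n$. For each $s_l$ which does not vanish identically on $E_n$, let $\tau_l$ be the largest $i$ such that $s_l(j,i)>0$ for some $(j,i)\in E_n$. Then, for $x=(j,i)\in E_n$,
$$s_l(x)\,\nu_l(\{x\})>0\quad\Longrightarrow\quad i\le\tau_l\le n-j.$$

There are at most $q$ numbers $\tau_l$. So $[1,n-1]$ contains an integer interval $[i,n-j]$ which avoids them and has at least $n/(q+1)-1$ elements. The corresponding point $x=(j,i)$ lies in $E_n$, and satisfies $T(x,x)=0$ and $i+j\le qn/(q+1)+2$. The spectral radius of a positive kernel on $E$ is at least each diagonal entry. Therefore
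$$\|Q^n-T\|\ge r(Q^n-T)\ge Q^n(x,x)\ge c\,\varepsilon_{i+j}\theta^{i+j}\ge c\,(1-\theta)\,n^{-2}\,\theta^{qn/(q+1)+2}.$$

For general $d$, take $d$ disjoint copies of this kernel. A nonzero elementary kernel below $Q^n$ lives on a single copy. So some copy receives at most $q=\lfloor k/d\rfloor$ of the $k$ terms, and the same lower bound holds. The matching upper bound is Theorem III.3 if $q\ge1$, and is trivial if $q=0$.

*(ii)* Take the kernel of (i) if $\theta>0$, and the identity on $d$ points if $\theta=0$. Add $dq+1$ isolated points, each with $Q(x,x)=\sigma$. Then $r_{d+1}(Q)=r_{dq+1}(Q)=\sigma$. Lemma II.1 and the bound above show that the lower limit is at least $\max\{\sigma,\theta^{q/(q+1)}\}$. ∎

**Remark III.2**
By homogeneity, (2) is thus the best possible bound in terms of $d$, $q$, $r(Q)$, $r_{d+1}(Q)$ and $r_e(Q)$. We do not consider bounds that also use $r_2(Q),\dots,r_d(Q)$.

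## IV. MINORIZATION OF MARKOV KERNELS

Let $w:E\to[1,\infty)$ be measurable, and let $\mathcal B_w=w\mathcal B$ with the norm $\|f\|_w=\sup|f|/w$. Let $P$ be a Markov kernel with $Pw/w$ bounded. As in [Hen], we use the kernel
$$Q(x,dy)=w(x)^{-1}P(x,dy)\,w(y),$$
whose action on $\mathcal B$ is isometrically conjugate to that of $P$ on $\mathcal B_w$. A superscript $w$ refers to the latter action. Theorem III.3 and (F1) then give the following statement, which needs no irreducibility or aperiodicity.

**Corollary IV.1**
*Let $\rho>r_e^w(P)$. Let $d$ be the number of eigenvalues of $P$ on $\mathcal B_w$ of modulus $\ge\rho$, with multiplicity. Let $q\ge1$ satisfy $r^w(P)\,r_e^w(P)^q<\rho^{q+1}$. Then, for all large $n$, there are positive functions $s_i\in\mathcal B_w$ and positive measures $\nu_i$ integrating $w$ such that*
$$P^n\ge T=\sum_{i=1}^{dq}s_i\otimes\nu_i,\qquad(P^n-T)w\le\rho^nw.$$
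*Conversely, such relations for one $n$, with any finite number of terms, imply $r_e^w(P)\le\rho$.*

We now turn to geometrically ergodic chains.

**Theorem IV.1**
*Suppose that $P$ has an invariant probability $\pi$ with $\pi(w)<\infty$, and that $\rho_*=\lim_n\|P^n-1\otimes\pi\|_w^{1/n}<1$.*

*(i) For each $\rho\in(\rho_*,1)$, there is a measurable $g\ge0$ with $\pi(gw)<\infty$ such that, for all $n$ and $x$,*
$$P^n(x,dy)\ge\big(1-\rho^nw(x)g(y)\big)^+\pi(dy).$$

*(ii) Suppose $w=1$. Let $b_n$ be the Doeblin constant of $P^n$, that is, the largest mass of a positive measure lying below every $P^n(x,\cdot)$. Then $\lim_n(1-b_n)^{1/n}=\rho_*$.*

*(iii) For general $w$ and $q\ge1$, we have $\limsup_nD_q(Q^n)^{1/n}\le\max\{\rho_*,r_e^w(P)^{q/(q+1)}\}$. For each $\theta\in(0,1)$, equality holds for all $q$ for some weight and some irreducible aperiodic chain on a countable set with $\rho_*=r_e^w(P)=\theta$.*

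So a single minorization captures the exact rate $\rho_*$ of a uniformly ergodic chain, whereas for a geometrically ergodic chain it may give only $\sqrt{\rho_*}$.

**Proof**
*(i)* The projector $\Pi_\rho$ of $P$ is $1\otimes\pi$. Theorem III.2, applied to $Q$, gives $P^n(x,\cdot)\ge\pi-\rho^nw(x)\mu'$ with $\mu'=w^{-1}\mu$. Let $g$ be the density of the part of $\mu'$ which is absolutely continuous with respect to $\pi$. Restrict the inequality to the complement of a $\pi$-null set carrying the singular part, and use $P^n\ge0$.

*(ii)* By (i), $1-b_n\le\rho^n\pi(g)$. Conversely, a measure lying below every $P^n(x,\cdot)$ lies below $\pi$. Hence $\|P^n-1\otimes\pi\|\le2(1-b_n)$.

*(iii)* We have $r(Q)=1$ and $r_2(Q)=\rho_*$, so the bound is Theorem III.3 with $d=1$. For equality, take the kernel $Q$ of Theorem III.4 (i) with $d=1$, and set $w(o)=1$, $w(j,i)=\theta^{-i}$. Then $Q(1/w)=1/w$. So $P(x,y)=w(x)Q(x,y)/w(y)$ is a Markov kernel, and it has the stated properties. ∎

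## V. APPENDIX

We prove Proposition III.1. Two ideas are borrowed. The first is to follow dominant poles through sums and products of positive series, as in the theorems of Berstel and Soittola ([BeRe] Chapter 8). The second is to change basis around a simple dominant eigenvalue, as in the theory of eventually positive realizations [Alt]. Here we must also handle reducible matrices and multiple poles while keeping the dimension equal to $d$.

### V.1 A class of matrix series

For matrices of real power series, write $G\equiv G'$ if the entries of $G-G'$ have radius of convergence $>1$.

Call a real power series $g$ *regular* in either of two cases:

- $g\equiv0$;
- $g$ has radius of convergence $t\in(0,1)$, extends meromorphically to a neighbourhood of $\{|z|\le t\}$ with $t$ as its only pole, and tends to $+\infty$ as $z\uparrow t$.

In the second case its coefficients are equivalent to $c\,k^mt^{-k}$ with $c>0$. Regularity is invariant under $\equiv$, and $g$ is regular if and only if $zg$ is. Sums and products of regular series with positive coefficients are regular, since no cancellation can occur at the smallest positive pole.

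**Definition V.1**
*Let $G$ be a square matrix of regular series with positive coefficients. We say that $G$ is of type $d$ if there are real matrices $X,B,Y$, where $B$ is $d\times d$ and has all its eigenvalues of modulus $>1$, such that, with $\Phi(z)=(I-zB)^{-1}$,*
$$G\equiv X\Phi Y,\quad\text{and the entries of }X\Phi\text{ and }\Phi Y\text{ are regular.}$$
*Type $0$ means $G\equiv0$.*

As a function of $k\in\mathbb Z$, an entry of $XB^k$, $B^kY$ or $XB^kY$ is a linear combination of sequences $k^m\lambda^k$ with $|\lambda|>1$. If its generating series is $\equiv0$, that series has no pole in the unit disc, so the combination vanishes identically. Therefore Proposition III.1 will follow once we show that $\sum_ku_kz^k$ is of type $d$.

**Lemma V.1**
*If $G_1$ and $G_2$ have the same size and are of types $d_1$ and $d_2$, then $G_1G_2$ is of type $d_1+d_2$.*

**Proof**
In this proof, subscripts label the two factors. Write $G_i=X_i\Phi_iY_i+H_i$ with $H_i\equiv0$. Blocks of size $0$ are to be omitted.

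For $N\ge0$ we have $z^NB_i^N\Phi_i\equiv\Phi_i$. So, for any $N\in\mathbb Z$, the pair $(X_i,Y_i)$ may be replaced by $(X_iB_i^N,B_i^{-N}Y_i)$. The coefficients of $\Phi_1Y_1$ and $X_2\Phi_2$ are eventually positive. After such replacements we may therefore assume that they are all positive.

If $H=\sum_jH^{(j)}z^j\equiv0$, then $H\Phi_i\equiv\big(\sum_jH^{(j)}B_i^{-j}\big)\Phi_i$. Indeed the $k$-th coefficients differ by $\sum_{j>k}H^{(j)}B_i^{k-j}$, which is exponentially small. The same holds with $H$ on the right. So there are constant real matrices $X',Y'$ with
$$zH_1X_2\Phi_2\equiv X'\Phi_2,\qquad z\Phi_1Y_1H_2\equiv\Phi_1Y'.$$
Set
$$X=\begin{pmatrix}X_1&X'\end{pmatrix},\quad B=\begin{pmatrix}B_1&Y_1X_2\\0&B_2\end{pmatrix},\quad Y=\begin{pmatrix}Y'\\Y_2\end{pmatrix},\quad\text{so that}\quad\Phi=\begin{pmatrix}\Phi_1&z\Phi_1Y_1X_2\Phi_2\\0&\Phi_2\end{pmatrix}.$$
Multiplying out gives
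$$X\Phi\equiv\begin{pmatrix}X_1\Phi_1&\ zG_1X_2\Phi_2\end{pmatrix},\qquad\Phi Y\equiv\begin{pmatrix}z\Phi_1Y_1G_2\\\Phi_2Y_2\end{pmatrix},\qquad X\Phi Y\equiv zG_1G_2.$$
The products $G_1\cdot X_2\Phi_2$, $\Phi_1Y_1\cdot G_2$ and $G_1G_2$ have regular entries, because their factors have regular entries with positive coefficients. Since $zB\Phi\equiv\Phi$, the triple $(XB,B,Y)$ shows that $G_1G_2$ is of type $d_1+d_2$. ∎

### V.2 Proof of Proposition III.1

Let
$$F(z)=zV(I-zS)^{-1}U=\sum_{k\ge1}F^{(k)}z^k.$$
This series has positive coefficients and converges for $|z|<1/\theta$. Expanding the powers of $S+UV$ gives $\sum_ku_kz^k=(I-F(z))^{-1}$.

Draw an arrow from $i$ to $j$ when $F_{ij}\ne0$. Order the strongly connected components $\Gamma$ of this graph on $\{1,\dots,p\}$ so that $F$ is block upper triangular, with diagonal blocks $F_\Gamma$. Then $\det(I-F)$ is the product of the functions $\delta_\Gamma=\det(I-F_\Gamma)$. By (F3) and (H2), none of these vanishes on $|z|=1$, and their numbers $d_\Gamma$ of zeros in $|z|<1$ add up to $d$.

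**Lemma V.2**
*$G_\Gamma=(I-F_\Gamma)^{-1}$ is of type $d_\Gamma$.*

**Proof**
Write $Q_\Gamma=S+\sum_{i\in\Gamma}s_i\otimes\nu_i=S+U_\Gamma V_\Gamma$. For $k\ge1$, the $k$-th coefficient of $G_\Gamma$ is $V_\Gamma Q_\Gamma^{k-1}U_\Gamma$. We have $r_e(Q_\Gamma)\le\theta$. By (F3), the eigenvalues of $Q_\Gamma$ of modulus $\ge1$ are the inverses of the $d_\Gamma$ zeros of $\delta_\Gamma$ in $|z|<1$. Let $B$ be the matrix of $Q_\Gamma$ in a real basis of the corresponding spectral subspace. Then $G_\Gamma\equiv X\Phi Y$ for some real $X$ and $Y$. This settles the case $d_\Gamma=0$.

Suppose $d_\Gamma\ge1$. Let $t\zeta$, with $0<t<1$ and $|\zeta|=1$, be any zero of $\delta_\Gamma$ of least modulus. Then
$$1\le r(F_\Gamma(t\zeta))\le r(F_\Gamma(t)).$$
For $0\le x\le t$, the number $r(F_\Gamma(x))$ is an eigenvalue of $F_\Gamma(x)$, depends continuously on $x$, and vanishes at $0$. By minimality of $t$, we get $r(F_\Gamma(t))=1$.

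We use two parts of Perron–Frobenius theory ([Gan] XIII.2). If $A\ge0$ is irreducible with $r(A)=1$, then the adjugate of $I-A$ has strictly positive entries. If moreover a complex matrix has the eigenvalue $1$ and its entries are bounded in modulus by those of $A$, then it equals $\Omega A\Omega^{-1}$ for a diagonal unitary $\Omega=\operatorname{diag}(\omega_i)$ (Wielandt's lemma).

Take $A=F_\Gamma(t)$. The second fact, applied to $F_\Gamma(t\zeta)$, gives $\zeta^k=\omega_i/\omega_j$ whenever $i,j\in\Gamma$ and $F^{(k)}_{ij}>0$. Multiplying along a cycle shows that $\zeta$ is a root of unity. Since $(t\zeta)^{-1}$ is an eigenvalue of $Q$, (H2) forces $\zeta=1$. The first fact gives
$$\delta_\Gamma'(t)=-\operatorname{tr}\big(\operatorname{adj}(I-F_\Gamma(t))\,F_\Gamma'(t)\big)<0.$$
So $1/t$ is a simple eigenvalue of $B$, and all the others have smaller modulus. Also, $(1-z/t)G_\Gamma(z)$ tends to a matrix with strictly positive entries as $z\to t$.

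All real projectors of rank one are similar. We may therefore choose the basis so that the spectral projector of $B$ at $1/t$ is $d_\Gamma^{-1}\mathbf 1\mathbf 1^{\mathsf T}$, where $\mathbf 1$ is the column of ones. Then $(X\mathbf 1)(\mathbf 1^{\mathsf T}Y)$ has strictly positive entries. After replacing $(X,Y)$ by $(-X,-Y)$ if necessary, so do $X\mathbf 1$ and $\mathbf 1^{\mathsf T}Y$. Hence all entries of $X\Phi$, $\Phi Y$ and $G_\Gamma$ are regular. ∎

**End of the proof of Proposition III.1**
Let $\Gamma$ be the first component and $J$ the union of the others. Then
$$(I-F)^{-1}=\begin{pmatrix}G_\Gamma&0\\0&I\end{pmatrix}\begin{pmatrix}I&F_{\Gamma J}\\0&I\end{pmatrix}\begin{pmatrix}I&0\\0&(I-F_J)^{-1}\end{pmatrix}.$$
The middle factor is of type $0$. Adjoining an identity block preserves the type, since one can pad $X$ and $Y$ with zeros. By Lemmas V.1 and V.2 and induction on the number of components, $(I-F)^{-1}$ is of type $\sum_\Gamma d_\Gamma=d$. ∎
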